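\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pcal}{\mathcal P}
\newcommand{\hcal}{\mathcal H}
\newcommand{\dcal}{\mathcal D}
\newcommand{\sm}{\setminus}
\newcommand{\wt}{\widetilde}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\phi}{\varphi}

\newtheorem{theo}{{\sc Theorem}}
\newtheorem{lem}[theo]{{\sc Lemma}}
\newenvironment{rem}{\medskip\noindent{\it Remark:\/} }{\medskip}

\title{Hyperbolic Fermat--Waring hypersurfaces of linear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ such that, for
$d\ge C_\varepsilon n$ and $m\ge C_\varepsilon n^{1+\varepsilon}$, almost every sum of
$m$ $d$-th powers of linear forms defines a hyperbolic hypersurface in $\PP^n$
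whose complement is complete hyperbolic and hyperbolically embedded.
Neither $d$ nor $m$ can be of smaller order than $n$.
\end{abstract}

\maketitle

Hyperbolic hypersurfaces exist in every $\PP^n$, by work of Masuda and Noguchi
\cite{MN}. Examples of degree quadratic in $n$ are due to Siu and Yeung \cite{SY},
Shiffman and Zaidenberg \cite{SZ}, and Huynh \cite{Hu1}. Those of \cite{SZ} are the
Fermat--Waring hypersurfaces
$$X_h=\Big\{x\in\PP^n:\ \sum_{j=1}^m h_j(x)^d=0\Big\},$$
which are hyperbolic for generic linear forms $h=(h_1,\dots,h_m)$ when $m\ge 2n-1$ and
$d\ge(m-1)^2$; see \cite{Hu2} for a related second main theorem. The proof uses the
linear degeneracy of all entire curves in a Fermat hypersurface, and this requires a
degree quadratic in $m$ (see \cite{NS}). Recently Guo, Hou and Xie \cite{GHX} proved that,
for large $n$, almost every hypersurface of degree $d\ge 2n-2$ is hyperbolic. However,
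the $X_h$ form a null set unless $m(n+1)\ge\binom{n+d}{n}$, which forces $m$ to be
exponential in $n$.

We obtain a linear degree with an almost linear number of terms.

\begin{theo}\label{main}
For each $\varepsilon>0$ there is a constant $C_\varepsilon$ with the following property. If
$$n\ge 2,\qquad d\ge C_\varepsilon\, n,\qquad m\ge C_\varepsilon\, n^{1+\varepsilon},$$
then $X_h$ is hyperbolic for all $h$ in an open subset of $\C^{m(n+1)}$ of full Lebesgue
measure. In particular, $\PP^n$ contains hyperbolic Fermat--Waring hypersurfaces of degree
$O(n)$ with $O(n^{1+\varepsilon})$ terms.
\end{theo}

The degree bound does not depend on $m$, and its order is optimal. On the other hand,
our open set is open only in the usual topology, and we do not improve on \cite{SZ} for
$2n-1\le m<C_\varepsilon n^{1+\varepsilon}$.

For complements, \cite{SZ} requires $m\ge 2n$ and $d\ge m^2-m+1$. The same improvement
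holds there.

\begin{theo}\label{complement}
Under the hypotheses of Theorem \ref{main}, for all $h$ in an open set of full measure,
$\PP^n\sm X_h$ is complete hyperbolic and hyperbolically embedded in $\PP^n$.
\end{theo}

Like Clemens \cite{Cl} and Voisin \cite{Vo}, we differentiate curves with respect to the
equation. Our way of doing this for entire curves follows \cite{GHX}. From that paper come
the polynomial approximation of large discs with a common weight, the use of dual tuples, and
the B\'ezout bound on a Jacobian, after which a few directions are discarded (compare
\cite{Yo}). The use of the linear span of the curve is also announced there. We add two
ingredients. Lemma \ref{diff} controls derivatives of all orders. Lemma \ref{shorten} uses them
to shorten a linear relation among the powers $h_j^{d-1}$, while the product of its length and
its degree grows only by a constant factor. After a bounded number of steps a single term is
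left, which is absurd.

\medskip
We begin with notation and several lemmas. Let $Y_h\subset\PP^{n+1}$ be the cyclic cover
$$F_h(x,x_*):=\sum_j h_j(x)^d-x_*^d=0,\qquad x\in\C^{n+1},\ x_*\in\C.$$
\emph{In all the lemmas we assume that $Y_h$ contains a nonconstant entire curve for a set of
$h$ of positive measure.} For such $h$, let $\ell(h)$ be the least dimension of a subspace
$\Lambda\subset\C^{n+1}$ such that $Y_h\cap\PP(\Lambda\oplus\C)$ contains such a curve. The sets
$\{\ell(h)\le\ell\}$ are closed, by Brody's lemma \cite{Br}. Fix $\ell$ and a compact set $E_0$ of
positive measure on which $\ell(h)=\ell$ and any $n+1$ of the $h_j$ are independent.

After renumbering the coordinates, for $h$ in a subset of $E_0$ of positive outer measure we
have a nonconstant entire curve $f_h=(y:\iota y:x_*)$ in $Y_h$. Here $y$ takes values in $\C^\ell$,
and $\iota$ is a constant matrix with entries of modulus at most $1$. By Brody's lemma we may
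assume that the area measure of $f_h$ has density at most $1$. We may also assume that its
total area is infinite, composing $f_h$ with an exponential if it is rational.

We normalize $dd^c\log|z|=\delta_0$, write $\Delta_r=\{|z|<r\}$, and let $\pcal_D$ be the space of
polynomials in $z$ of degree at most $D$. The letters $C,C_0,C_1,C_2$ denote \emph{absolute}
constants $\ge1$. All objects depend on a parameter $H$, which tends to infinity along a sequence
while $n,m,d$ stay fixed. We write $A\lesssim B$ for $A\le e^{o(H)}B$, and $A\approx B$ for
$A\lesssim B\lesssim A$.

\begin{lem}\label{discs}
Along a sequence $H\to\infty$ there are $r\ge1$, $L\ge2$, with $R:=re^{3L}\lesssim1$, and a measure
$\omega$ on $\Delta_R$ of density at most $1$, with the following properties. First,
$$C^{-1}H/L\le\omega(\Delta_r)\le\omega(\Delta_R)\le CH/L,$$
and $\phi(z):=\int\log(|z-z'|/R)\,d\omega(z')$ satisfies $|\phi|\le CH$ on $\Delta_R$. Second, for $h$ in
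a set of outer measure $\gtrsim1$, a translate of $f_h$ has a holomorphic lift
$\wt f_h:\Delta_R\to\C^{n+2}$ with $|\wt f_h|\approx e^\phi$, uniformly in $h$.
\end{lem}

\begin{proof}
Fix $h$, let $\omega_h$ be the area measure of $f_h$, and put
$$T(z,t)=\int_{-\infty}^t\omega_h(z+\Delta_{e^u})\,du,\qquad \Theta(t)=\sup_zT(z,t).$$
The function $\Theta$ is convex, $\Theta(t)\le Ce^{2t}$, and $\Theta(t)/t\to\infty$. Define $t_j$ by
$\Theta(t_j)=H_j:=e^{40j}$, and set
$$L_j=t_{j+1}-t_j,\qquad S_j=H_j/t_j\to\infty,\qquad \lambda_j=\max(10,\,t_jS_j^{-1/4}).$$
By convexity, $L_j\le Ct_j$.

We have $L_j\ge\lambda_j$ infinitely often. Otherwise $t_{j+1}/t_j\to1$, so $t_jS_j^{-1/4}\to0$ and
$t_j\le10j+O(1)$, contrary to $H_j\le Ce^{2t_j}$. If $L_j\ge\lambda_j$ and $L_{j-1}>e^{10}L_j$, then also
$L_{j-1}\ge\lambda_{j-1}$. A descent of this kind from $j$ to $i$ gives $L_i\ge e^{10(j-i)}$, so
$i\to\infty$ with $j$. Hence there are infinitely many $j$ with $L_j\ge\lambda_j$ and $L_{j-1}\le e^{10}L_j$.

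For such $j$, put $H=H_j$, $r=e^{\lceil t_j\rceil}$, $L=\lfloor L_j/5\rfloor$. Translate $f_h$ so that
$T(0,t_j)\ge H/2$, and let $\omega=\omega_h|_{\Delta_R}$. Since $Re^L\le e^{t_{j+1}}$, we get
$$L_{j-1}\,\omega(\Delta_r)\ge H/2-H_{j-1},\qquad L\,\omega(\Delta_R)\le H_{j+1},$$
and $-H_{j+1}\le\phi\le\omega(\Delta_R)$ on $\Delta_R$. There is a lift with $|\wt f_h|=e^\phi$.

It remains to make $\phi$ independent of $h$. Let $M=\omega(\Delta_R)$. On $\Delta_R$,
$$\phi(z)+M\log R+O(1)=\int\log^+|z-z'|\,d\omega(z')
=\int_1^{2R}\big(M-\omega(z+\Delta_u)\big)\frac{du}u.$$
By the Vapnik--Chervonenkis theorem \cite{VC}, there are $\nu=\lceil S_j^{7/8}\rceil$ points whose
empirical measure differs from $\omega/M$ by at most $C\nu^{-1/3}$ on every disc. Round these
points to the lattice $R^{-2}\mathbb Z[i]$, and $M$ to an integer. Together with $r$ and $L$, the
rounded data determine $\phi$ up to
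$$CM\nu^{-1/3}\log R+C\log R\le CHS_j^{-1/24}.$$
Moreover $\nu\log R\le CHS_j^{-1/8}$. Given $\eta>0$, both bounds are less than $\eta H$ for large $j$,
and at most $e^{C\eta H}$ sets of data satisfy $\nu\log R\le\eta H$. By the Borel--Cantelli lemma, for
infinitely many $j$ the same data occur for a set of $h$ of outer measure at least
$e^{-(C+1)\eta H}$. Take $\omega$ from one of these $h$, and let $\eta\to0$.
\end{proof}

We now replace the discs by polynomial discs depending algebraically on $h$. Put
$N=\lceil C_1H/L\rceil$, with $C_1$ large. Then $N\to\infty$ and $\omega(\Delta_R)\le N\le CH$.

Fix one of the lifts. Its projective image is covered by $O(R^2/u^2)$ balls of radius $u$, and a
random subspace of codimension two comes within $u$ of such a ball with probability $O(u^4)$.
Taking $u$ to be a small multiple of $1/R$, we find two linear combinations $\tau_1,\tau_2$ of its
components with $|\tau_1|+|\tau_2|\approx e^\phi$. We use Skoda's division theorem \cite{Sk} on a disc:
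if $\int|\tau|^2|y|^{-6}<\infty$, then $\tau=\hat y\cdot y$ with $\hat y$ holomorphic and
$\int|\hat y|^2|y|^{-4}\le2\int|\tau|^2|y|^{-6}$. For each lift $\wt f_h=(y,\iota y,x_*)$ it gives
$\hat y^1,\hat y^2$ with $\hat y^i\cdot y=\tau_i^3$ and $\int_{\Delta_R}|\hat y^i|^2e^{-4\phi}\lesssim1$.

Let $v=(\iota,y,x_*,\hat y^1,\hat y^2)$ now be variable, with $\iota$ a matrix and all other entries in
$\pcal_N$. Write $x=(y,\iota y)$ and
\begin{multline*}
Q(h,v)=|\iota|^2+\int_{\Delta_{2re^L}}\Big[(|y|^2+|x_*|^2)e^{-2\phi}+|F_h(x,x_*)|^2e^{2H-2d\phi}\\
+\sum_{i=1,2}\big(|\hat y^i|^2e^{-4\phi}+|\hat y^i\cdot y-\tau_i^3|^2e^{2H-6\phi}\big)\Big].
\end{multline*}
This is a real polynomial of degree at most $6d$. For large $H$, the vector $v$ has at most $C\ell H$
real coordinates. Truncating the above holomorphic functions at degree $N$ changes them by at most
$e^{CH-NL}$ on $\Delta_{2re^L}$. Thus $\min_vQ\lesssim1$ on a compact set $E\subset E_0$ of measure $\gtrsim1$.

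Add to $Q$ a sufficiently small generic linear function of $v$. By the theorems of Sard and Fubini,
for almost all $h$ its critical points in $v$ are then nondegenerate. Let $v(h)$ be the
lexicographically first minimizer. It is semialgebraic, hence real analytic off a null set. From
now on $\iota,y,x,x_*$ are those of $v(h)$, and
$$g_j=h_j(x)\in\pcal_N,\qquad \Delta=\{|z|\le\tfrac32re^L\}.$$
Since $\phi$ is $CR$-Lipschitz, the submean inequality turns the integral bounds into pointwise
bounds on $\Delta$. The terms with $\hat y^i$ bound $|y|$ from below. So for $h\in E$ we have, on $\Delta$,
\begin{equation}\label{size}
|y|\approx|(x,x_*)|\approx e^\phi,\qquad|\iota|\lesssim1,\qquad|F_h(x,x_*)|\lesssim e^{d\phi-H}.
\end{equation}
In particular, at each point of $\Delta$ all but at most $n$ of the $g_j$ satisfy $|g_j|\approx e^\phi$.

Call a vector-valued function of $h\in E$ \emph{tame} if it has $e^{o(H)}$ components and $E$ splits
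into $e^{o(H)}$ measurable pieces, on each of which it is a rational function of degree $e^{o(H)}$
of the real coordinates of $(h,v(h))$. Derivatives are taken on each piece, and are well defined
almost everywhere. They are tame, by implicit differentiation of $v(h)$. The orthogonal
projections onto the kernel and the image of a tame matrix are tame (split $E$ according to the
rank). We call such subspaces tame. For $G=(G_1,\dots,G_m)\in\C^{m(n+1)}$, let $\partial_G$ be the
holomorphic derivative with respect to $h$ in the direction $G$.

\begin{lem}\label{diff}
After passing to a subsequence and shrinking $E$ to a set of measure $\gtrsim1$, there is for every
fixed $\beta>0$ a tame subspace $B_\beta(h)\subset\C^{m(n+1)}$ with
$$\codim B_\beta\le C_0\,\ell\,(\log d)/\beta$$
and the following property. Let $f$ be a tame polynomial in $z$, and let $\gamma>0$ be a continuous
function on $\Delta$ independent of $h$. If $|f|\lesssim\gamma$ on $\Delta$, then
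$$|\partial_Gf|\lesssim e^{\beta H}|G|\,\gamma\quad\text{on }\Delta,\ \text{for all }G\in B_\beta.$$
Here hypothesis and conclusion are understood for $h$ outside a subset of $E$ of relative
measure $o(1)$.
\end{lem}

\begin{proof}
Let $P=2m(n+1)$. Call a number $\lambda$ attainable if, along a subsequence, there are sets
$E'\subset E$ of measure $\gtrsim1$ and tame maps $\psi:E'\to[-1,1]^P$ with $|\det d\psi|\ge e^{\lambda H}$.
All negative numbers are attainable. On each piece, the points of a fibre of $\psi$ give
nondegenerate solutions of the critical point equations for $v$ together with $P$ equations of
degree $e^{o(H)}$. By B\'ezout's theorem a fibre has $\lesssim(6d)^{C\ell H}$ points. The area formula
shows that the supremum $\lambda$ of the attainable numbers is at most $C\ell\log d$.

Choose $E'$ and $\psi$ attaining $\lambda-1/P$, rename $E'$ as $E$, and put
$\partial_\nu=e^{-2H/P}\partial/\partial\psi_\nu$. Let $u$ be a real tame function. On the set where $|u|\le1$ and
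$|\partial_\nu u|>1$, replacing $\psi_\nu$ by $u$ gives a Jacobian at least $e^{(\lambda+1/P)H}$. So this set
has exponentially small measure. The same holds for the union of these sets over the components
of a tame vector, as we see by choosing the worst component for each $H$. Apply this to the
suitably scaled coordinates of $f$ in an Auerbach basis for the norm $\sup_\Delta|f|/\gamma$. We find that
$|f|\lesssim\gamma$ implies $|\partial_\nu f|\lesssim\gamma$.

After removing an exponentially small set, we likewise have $\partial_\nu h=O(1)$ and
$|\det d\psi|\le e^{(\lambda+1)H}$. So the real matrix $(\partial_\nu h)$ is bounded, and its determinant has
modulus at least $e^{-(\lambda+3)H}$. Write $\partial_G=\sum_\nu(ZG)_\nu\partial_\nu$. Then $Z$ has at most
$k_0=\lfloor(\lambda+4)/\beta\rfloor$ singular values larger than $e^{\beta H}$. If $k_0\ge m(n+1)$, put
$B_\beta=0$. Otherwise let $B_\beta$ be the common kernel of $k_0$ rows of $Z$ that span the largest
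volume. Every other row is at distance $O(e^{\beta H})$ from their span, so
$|ZG|=O(e^{\beta H})|G|$ on $B_\beta$.
\end{proof}

We shall compare measures on $\Delta$ by means of the Dirichlet integral
$\dcal(u)=\int_\Delta du\wedge d^cu$. Suppose $u=u_1-u_2$, where the $u_i$ are subharmonic on $\C$ and
$u_i\le D\log^+|z|+O(1)$. Integration by parts on $\PP^1$ shows that the truncation of $u$ to an
interval of length $t$ has Dirichlet integral at most $tD$. Hence
$$\chi_t(u):=\min\big(1,\max(0,\,2+u/(tH))\big)\quad\text{satisfies}\quad
\dcal(\chi_t(u))\le D/(tH).$$
This function is $1$ where $u\ge-tH$, and $0$ where $u\le-2tH$.

Let $\zeta$ be the truncation of $L^{-1}\log(re^L/|z|)$ to $[0,1]$, and put
$$M=\int\zeta\,d\omega\ge N/C,\qquad\mu=\zeta\omega/M.$$
Then $\mu$ is a probability measure independent of $h$, and $\dcal(\zeta)=1/L\le CN/H$. For Lipschitz
functions $\psi$ and $0\le\chi\le1$ on $\Delta$, integration by parts gives
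\begin{equation}\label{transfer}
\Big|\frac1M\int\chi\,\zeta\,dd^c\psi\Big|\le\frac CN\Big(\dcal(\chi)+\frac NH\Big)^{1/2}\dcal(\psi)^{1/2}.
\end{equation}
Let $U\subset(\C^{n+1})^*$ be the $\ell$-dimensional space of linear forms in $y$.

\begin{lem}\label{span}
For each $t>0$, we have $\mu\{|l(x)|\le e^{\phi-tH}\}\to0$, uniformly for $h\in E$ and unit vectors $l\in U$.
\end{lem}

\begin{proof}
Suppose this fails along a sequence of pairs $(h,l)$. The area measure $\omega'$ of the disc
$(x:x_*)$ has mass at most $N$. By \eqref{size}, $\psi=\log|(x,x_*)|-\phi$ has $\dcal(\psi)=o(HN)$. Apply
\eqref{transfer} with $\chi=1-\chi_{t/2}(\log|l(x)|-\phi)$. It shows that the part of $\Delta_{re^L}$ where
$|l(x)|\le e^{\phi-tH/2}$ has $\omega'$-measure at least a fixed multiple of $N$.

By the length--area inequality, some circle of radius between $re^L$ and $\frac32re^L$ has image of
length $O(\sqrt N)$. So, along a subsequence, the discs bounded by these circles define an Ahlfors
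current in $\PP^{n+1}$. We may assume that $h\to h_\infty\in E_0$ and that the spaces
$\{(y,\iota y):l(y)=0\}$ converge to a space $\Lambda$ of dimension $\ell-1$. By \eqref{size}, the current
charges $Y_{h_\infty}\cap\PP(\Lambda\oplus\C)$.

Duval's theorem \cite{Du} states that a compact set charged by an Ahlfors current meets some
entire curve in a set of positive area. Our set is analytic, so it contains that curve. This
contradicts $\ell(h_\infty)=\ell$.
\end{proof}

The next lemma is a pointwise form of Siegel's lemma. The Hermitian product in it is the balanced
one of Bourguignon, Li and Yau \cite{BLY}.

\begin{lem}\label{siegel}
There is a Hermitian product on $\pcal_D$, depending only on $\mu$ and $D$, with the following
property. Let $\gamma_D(z)$ be the norm of evaluation at $z$. Let $\hcal\subset\pcal_D^q$ be a subspace whose
elements take values at $z\in\Delta$ in a subspace $W(z)\subset\C^q$ of constant dimension, and call
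$\dim W-\dim\hcal/(D+1)$ its \emph{defect}. Then there are subspaces $W'(z)\subset W(z)$, whose
codimension has $\mu$-mean at most twice the defect, such that a standard Gaussian $f\in\hcal$
satisfies
$$\mathbf E\,|\lambda(f(z))|^2\ge\tfrac12\gamma_D(z)^2\,\big\|\lambda|_{W'(z)}\big\|^2$$
for every linear form $\lambda$ on $W(z)$.
\end{lem}

\begin{proof}
Since $\mu$ has bounded density and compact support, the function
$S\mapsto\int\log|S(1,z,\dots,z^D)|\,d\mu$ on $SL_{D+1}(\C)$ differs from $\log\|S\|$ by a bounded amount.
So it has a minimum. Declare the corresponding basis $p_0,\dots,p_D$ orthonormal. The first
variation gives $\int p_i\bar p_j\gamma_D^{-2}d\mu=\delta_{ij}/(D+1)$.

Hence the covariance $\Sigma(z)$ of $f(z)/\gamma_D(z)$, an operator on $W(z)$, satisfies $0\le\Sigma\le1$ and
$\int\operatorname{tr}\Sigma\,d\mu=\dim\hcal/(D+1)$. Let $W'$ be the sum of its eigenspaces with eigenvalue
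at least $\frac12$.
\end{proof}

From now on we use the language of probability. The point $h$ is uniform in $E$, and $z$ has law
$\mu$. We also choose random sets of indices and Gaussian vectors, independently of $(h,z)$. A
Gaussian element of a tame subspace means the projection of a new Gaussian vector of the ambient
space, so it is tame. Lemma \ref{diff} applies uniformly in these choices, since the bounds
defining tameness do not depend on them.

Upper bounds $\lesssim$ are asserted on all of $\Delta$, outside an event of probability $o(1)$. Lower bounds
concern the random point $z$. We omit terms $o(1)$ from probabilities and means. To prove
$|f|\gtrsim\gamma$ with a given probability, it suffices to prove $|f|\ge e^{-tH}\gamma$ with that probability for
each fixed $t>0$. With these conventions, for $q,D\lesssim1$ the element $f$ of Lemma \ref{siegel}
satisfies
\begin{equation}\label{gauss}
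|f|\lesssim\gamma_D,\qquad|\lambda(f(z))|\gtrsim\gamma_D(z)\,\big\|\lambda|_{W'(z)}\big\|.
\end{equation}

A \emph{weight of degree $D$} is a product of a bounded number of factors $\gamma_{D_i}$ and $e^\phi$ whose
degrees add up to at most $D$, where $e^\phi$ has degree $N$. Taking tensor products of the vectors
$(p_i)$ and $x$, we see that such a weight is $\approx|\pi|$ for a tame vector $\pi$ of polynomials of degree at
most $D$.

Put $k=d-1$. We fix integers $K\ge1$, $\rho\ge2$ and $\theta^{-1}\ge10$, set $p_*=2\rho^K\theta^{-K-2}$, and assume
\begin{equation}\label{num}
\begin{gathered}
\rho^K\ge\theta^{-1}(n+\log d),\qquad k\ge p_*,\\
m\ge\theta^{-4}\rho n,\qquad m\ge40\cdot25^KC_0\,\theta^{-3}p_*\log d.
\end{gathered}
\end{equation}
Choose uniformly at random a chain of sets
$$\{1,\dots,m\}\supset I\supset J_0\supset J_1\supset\dots\supset J_K,\qquad|J_i|=\rho^{K-i},$$
where $|I|$ is a fixed multiple of $\theta^{-2}$ between $m/4$ and $m/2$. Note that $|J_0|\le m/8$.

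A \emph{relation of type $(b,\delta,\eta)$} on $J=J_i$ is a tame vector $a\in\pcal_{bN}^J$, together with a weight
$\gamma$ of degree $bN$, such that
$$|a|\lesssim\gamma,\qquad\Big|\sum_{j\in J}a_jg_j^k\Big|\lesssim\gamma\,e^{k\phi-\delta H},$$
and such that $|a_j(z)|\gtrsim\gamma(z)$ with probability at least $1-\eta$ for uniform $j\in J$. It must not
depend on $J_{i+1},\dots,J_K$.

\begin{lem}\label{first}
There is a relation of type $(2,\frac12,C\theta)$ on $J_0$.
\end{lem}

\begin{proof}
Let $W=B_{1/4}\cap U^{J_0}$, where the components outside $J_0$ are zero. Its codimension in $U^{J_0}$ is
at most $4C_0\ell\log d$. The space
$$\hcal=\{G\in W\otimes\pcal_N:\ \partial_G(x,x_*)=0\}$$
has defect at most $2(n+2)$. Take a Gaussian $G\in\hcal$, and put $a_j=G_j(x)$ and $\gamma=\gamma_Ne^\phi$. Since
$\partial_G\big(F_h(x,x_*)\big)=d\sum a_jg_j^k$, the upper bounds follow from \eqref{size} and Lemma \ref{diff}.

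Fix $t>0$, and consider the forms $\lambda_j(G)=G_j(x(z))/|y(z)|$ on $U^{J_0}$. Let $V(z)$ be a subspace of their
span, of the largest possible dimension, on which $\|\lambda|_W\|\le e^{-tH}\|\lambda\|$. Take independent points
$z_1,\dots,z_\ell$. By Lemma \ref{span}, the vectors $y(z_i)/|y(z_i)|$ have determinant $\gtrsim1$ with
probability $1-o(1)$. In that case the sum of the $V(z_i)$ is direct, and its nonzero elements satisfy
$\|\lambda|_W\|<\|\lambda\|$. Its dimension is therefore at most $\codim W$. So $\dim V(z)$ has mean at most
$4C_0\log d$.

Now consider those $\lambda_j$ with $\|\lambda_j|_{W'(z)}\|\le e^{-2tH}$. A combination of them which vanishes on the
orthogonal complement of $W'$ in $W$ satisfies $\|\lambda|_W\|\le e^{-tH}\|\lambda\|$. Hence their number is at most
$\dim V+\codim_WW'$, which has mean at most $C(n+\log d)\le C\theta|J_0|$. We conclude by \eqref{gauss}.
\end{proof}

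Next we construct derivations which move one of the $g_j$, $j\in J_0$, and fix the others. They must
move $g_j$ near its zeros. Put
$$\beta=C_0\theta^{-3}(\log d)/m,\qquad\sigma=n/(\theta m)\le\theta^3,\qquad D=\lceil\sigma N\rceil.$$
For a fixed $\kappa\in(0,\theta^2]$, let
$$\psi_j=\max(\log|g_j|-\phi,\,-\kappa H),\qquad\mu_j=\zeta\,dd^c(\phi+\psi_j)/M.$$
The positive measure $\mu_j$ is supported where $|g_j|\le e^{\phi-\kappa H}$. We have $\dcal(\psi_j)\le2\kappa HN$, so
\eqref{transfer} gives, for $0\le\chi\le1$,
\begin{equation}\label{dips}
\Big|\int\chi\,d\mu_j-\int\chi\,d\mu\Big|\le C\Big(\kappa+\frac{\kappa H}N\dcal(\chi)\Big)^{1/2}.
\end{equation}
In particular $\mu_j$ has mass at most $C$.

\begin{lem}\label{fields}
For each $j\in J_0$ there is a derivation $\xi_j$ of tame polynomials, raising degrees by at most $D$ and
independent of $J_1,\dots,J_K$, such that:
\begin{enumerate}
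\item[(a)] $|f|\lesssim\gamma$ implies $|\xi_jf|\lesssim\gamma_D\gamma$, for $f,\gamma$ as in Lemma \ref{diff};
\item[(b)] $\xi_jg_i=0$ for $i\in J_0\sm\{j\}$;
\item[(c)] if $20\beta\le\kappa\le\theta^2$ and $j$ is uniform in $J_0$, then
$$\mathbf E\,\mu_j\big\{|\xi_jg_j|<\gamma_De^{\phi-\kappa H/4}\big\}\le C\theta.$$
\end{enumerate}
\end{lem}

\begin{proof}
For $A\subset\{1,\dots,m\}$ and $j\in A$, compress the orthogonal projection onto $B_\beta\cap U^A$ to the $j$-th
summand $U$. Let $U(A,j)$ be the sum of the eigenspaces with eigenvalue at least $\frac12$. Each
$l\in U(A,j)$ is the $j$-th component of an element of $B_\beta\cap U^A$ of norm at most $2|l|$. Taking traces,
$$\sum_{j\in A}\codim U(A,j)\le2\codim B_\beta\le2\theta^3\ell m.$$
If $j$ is uniform in $I$ and $A=I^c\cup\{j\}$, then, given $A$, the index $j$ is uniform in $A$. So
$U_j:=U(I^c\cup\{j\},j)$ has mean codimension at most $4\theta^3\ell$.

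Split $I$ at random into groups $S$ of size $s=\theta^{-2}$. For each group, $\bigcap_{j\in S}U_j\ne0$ with
probability at least $1-4\theta$. Take a Gaussian element of the space of tuples $(l_S,(G^j)_{j\in S})$ such that
$G^j\in B_\beta\cap U^{I^c\cup\{j\}}$ has $j$-th component $l_S$. Then $|G^j|\lesssim1$, and $|l_S|\gtrsim1$ with probability
at least $1-4\theta$.

For $j\in J_0$, let now $A=(I\sm J_0)\cup\{j\}$. Take a Gaussian element $c$ of
$$\Big\{c\in\pcal_D^A:\ \sum_{i\in A}c_i\,\partial_{G^i}x=0\Big\},\qquad\text{and put}\qquad
\xi_j=e^{-\beta H}\sum_{i\in A}c_i\,\partial_{G^i}.$$
Lemma \ref{diff} gives (a). Since $\xi_jx=0$, we get (b), and also
$$\xi_jg_j=e^{-\beta H}c_j\,l_S(x),\qquad\text{where }j\in S.$$
For (c) it suffices to show that each of the sets
$$\{|c_j|\le\gamma_De^{-\kappa H/10}\},\qquad\{|l_S(x)|\le e^{\phi-\kappa H/10}\}$$
has mean $\mu_j$-measure at most $C\theta$.

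With $W=\C^A$, the space from which $c$ is drawn has defect at most $(n+1)(1+\sigma^{-1})\le C\theta|A|$. All but
$2\codim W'$ of the coordinate forms have squared norm at least $\frac12$ on $W'$. Given $A$, the index $j$ is
again uniform in $A$. So \eqref{gauss} gives $|c_j(z)|\gtrsim\gamma_D(z)$ with probability at least $1-C\theta$. Apply
\eqref{dips} to $1-\chi_{\kappa/20}(\log|c_j|-\log\gamma_D)$. The error is at most $C\sqrt{\kappa+\sigma}\le C\theta$, which settles
the first set.

For the second set we average over $S$. At each point all but $n$ of the $\psi_j$ are $o(H)$, and the region
where $\psi_j=o(H)$ contributes $o(HN)$ to $\dcal(\psi_j)$. Hence $\dcal(\sum_{j=1}^m\psi_j)\le Cnm\kappa HN$. As $S$ is a
uniform subset of size $s$, it follows that
$$\mathbf E\,\dcal\Big(\frac1s\sum_{j\in S}\psi_j\Big)\le C\Big(\frac1s+\frac nm\Big)\kappa HN\le C\theta^2\kappa HN.$$
Let $\chi=1-\chi_{\kappa/20}(\log|l_S(x)|-\phi)$. Then $\dcal(\chi)\le20N/(\kappa H)$, and $\mathbf E\int\chi\,d\mu\le4\theta$ by
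Lemma \ref{span}. Now \eqref{transfer} gives $\mathbf E\,\frac1s\sum_{j\in S}\int\chi\,d\mu_j\le C\theta$.
\end{proof}

We come to the main step.

\begin{lem}\label{shorten}
Let $0\le i<K$, $b=2(\rho/\theta)^i$ and $\delta=\frac1225^{-i}$. If there is a relation of type $(b,\delta,\eta)$ on $J_i$,
then there is one of type $(\rho b/\theta,\ \delta/25,\ \eta+C\theta)$ on $J_{i+1}$.
\end{lem}

\begin{proof}
Write $J=J_i$, $J'=J_{i+1}$, $q=|J|$, $u=(g_j^k)_{j\in J}$, and let $(a,\gamma)$ be the given relation. Put
$$b'=\rho b/\theta,\quad\delta'=\delta/25,\quad\gamma'=\gamma_{b'N},\quad p=b'/\theta^2,\quad\kappa=\delta/p.$$
By \eqref{num} we have $p\le k$, $p\sigma\le b$ and $20\beta\le\kappa\le\theta^2$.

\smallskip\noindent{\it Step 1: new relations.\/}
For $j\in J$, the operator
$$\mathcal L_j=a_jg_j\,\xi_j-(g_j\,\xi_ja_j+k\,a_j\,\xi_jg_j)$$
annihilates $a_jg_j^k$. Let $a^{(j)}$ be the row vector $\mathcal L_ja$ with its $j$-th entry replaced by $0$. By
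Lemma \ref{fields}(b),
$$(\xi_j^\nu a^{(j)})\cdot u=\xi_j^\nu\mathcal L_j(a\cdot u).$$
By Lemma \ref{fields}(a), the row $\xi_j^\nu a^{(j)}$ is $\lesssim\gamma^2e^\phi\gamma_D^{\nu+1}$, and its product with $u$ is
$\lesssim\gamma^2e^\phi\gamma_D^{\nu+1}e^{k\phi-\delta H}$.

Consider the row $a$ and the rows $\xi_j^\nu a^{(j)}$ for $j\in J$, $0\le\nu\le p$. Tensor each with a polynomial vector
so as to bring its weight up to $\Gamma=\gamma^2e^\phi\gamma_D^{p+1}$. We obtain a tame matrix $\wt T$ with $q$ columns.
Since $p\sigma\le b$, both $\wt T$ and $\Gamma$ have degree at most $5bN$. Moreover
$$|\wt Tu|\lesssim\Gamma e^{k\phi-\delta H}.$$
Fix a tame vector $\pi$ of degree at most $5bN$ with $|\pi|\approx\Gamma$.

\smallskip\noindent{\it Step 2: approximate solutions of these relations.\/}
Apply Lemma \ref{siegel} in degree $b'N$ to the space
$$\big\{(\pi\otimes w,\ e^{\delta H}\wt Tw):\ w\in\pcal^J_{(b'-5b)N}\big\}.$$
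Its values at $z$ form a $q$-dimensional space $W_1(z)$, and its defect is at most $5qb/b'=5\theta|J'|$. A
Gaussian element gives a vector $w$ with
\begin{equation}\label{w}
|w|\lesssim\gamma'':=\gamma'/\Gamma,\qquad|\wt Tw|\lesssim e^{-\delta H}\Gamma\gamma''.
\end{equation}
We claim that there is no point of $\Delta$ at which
\begin{equation}\label{bad}
\begin{gathered}
|g_j|\le e^{\phi-\kappa H},\qquad|\xi_jg_j|\ge\gamma_De^{\phi-\kappa H/4},\\
|a_jw_j|\ge e^{-\delta H/10}\gamma\gamma''.
\end{gathered}
\end{equation}

Suppose there are such points for arbitrarily large $H$. At such a point, attach to each tame polynomial $f$
the formal series $[f]=\sum_\nu(\xi_j^\nu f)\,\tau^\nu/(\nu!\,\gamma_D^\nu)$. The map $f\mapsto[f]$ is a ring homomorphism, and
$[\xi_jf]=\gamma_D[f]'$. Put
$$\mathsf A=\frac{[a_j]}\gamma,\qquad\mathsf G=\frac{[g_j]}{e^\phi},\qquad
\mathsf Y=\frac1{\gamma\gamma''}\sum_{j'\in J\sm\{j\}}w_{j'}[a_{j'}],$$
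all truncated at degree $p+1$. Their coefficients are $\lesssim1$. By \eqref{w}, the coefficients of
$\tau^0,\dots,\tau^p$ in
$$\mathsf{AGY}'-(\mathsf A'\mathsf G+k\,\mathsf{AG}')\mathsf Y$$
are $\lesssim e^{-\delta H}$. Also $|a\cdot w|\lesssim e^{-\delta H}\gamma\gamma''$, so \eqref{bad} gives
$|\mathsf A(0)|,|\mathsf Y(0)|\gtrsim e^{-\delta H/10}$.

Replace $\tau$ by $e^{-\kappa H/2}\tau$, divide each of $\mathsf A,\mathsf G,\mathsf Y$ by its largest coefficient, and pass to a
convergent subsequence. By \eqref{bad}, $\mathsf G$ tends to $\tau$. The other two limits $\mathsf A_0,\mathsf Y_0$ are
nonzero and have degree at most $\delta/(5\kappa)=p/5$. The differential expression has been divided by a number
$\gtrsim e^{-\delta H/5-\kappa H/4}$, so in the limit
$$\tau(\mathsf A_0\mathsf Y_0'-\mathsf A_0'\mathsf Y_0)\equiv k\,\mathsf A_0\mathsf Y_0\pmod{\tau^{p+1}}.$$
The terms of lowest order give $\ord\mathsf Y_0-\ord\mathsf A_0=k$. This is impossible, since $k\ge p$, and the
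claim is proved.

Let $j$ be uniform in $J'$, and put $\chi=\chi_{\delta/20}(\log|a_jw_j|-\log\gamma\gamma'')$. The claim and Lemma
\ref{fields}(c) give $\mathbf E\int\chi\,d\mu_j\le C\theta$. Since $\dcal(\chi)\le Cb'N/(\delta H)$ and $\kappa b'/\delta=\theta^2$,
inequality \eqref{dips} gives $\mathbf E\int\chi\,d\mu\le C\theta$. Thus $|a_jw_j|<e^{-\delta H/20}\gamma\gamma''$ at the random
point $z$, with probability at least $1-C\theta$.

Let $S(z)$ be the set of $j\in J'$ for which the linear form $\Gamma w_j$ has norm at most $e^{-\delta'H}$ on $W_1'(z)$.
If $j\notin S$, then $|w_j|\gtrsim e^{-\delta H/25}\gamma''$ by \eqref{gauss}. As $|a_j|\gtrsim\gamma$ with probability at least
$1-\eta$, we conclude that
\begin{equation}\label{S}
\mathbf E\,|S|\ge(1-\eta-C\theta)|J'|.
\end{equation}

\smallskip\noindent{\it Step 3: elimination.\/}
Let $T$ be the $q\times q$ matrix obtained by multiplying $\wt T$ on the left by a constant Gaussian matrix.
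Then $|Tu|\lesssim\Gamma e^{k\phi-\delta H}$, and at the random point $z$ we have $|Tw|\gtrsim|\wt Tw|$ for all $w\in\C^J$. Apply
Lemma \ref{siegel} in degree $b'N$ to the space of vectors
\begin{equation}\label{elim}
\big(a',\ e^{\delta'H}(a'-cT),\ e^{(\delta'-\delta)H}\pi\otimes c\big),
\end{equation}
where $a'\in\pcal_{b'N}^{J'}$ is extended by zero to $J$, and $c\in\pcal^q_{(b'-5b)N}$. Its values form a space $W_2(z)$
of dimension $|J'|+q$, and its defect is again at most $5\theta|J'|$. For a Gaussian element, $|a'|\lesssim\gamma'$ and
$$|a'\cdot u|\le|a'-cT|\,|u|+|c|\,|Tu|\lesssim\gamma'e^{k\phi-\delta'H}.$$

It remains to bound the entries of $a'$ from below. We work at the point $z$. Let $V\subset\C^S$ consist of the
vectors $\alpha$ for which the form $\Gamma\,\alpha\cdot w$ vanishes on the orthogonal complement of $W_1'$ in $W_1$. Then
$\codim V\le\codim W_1'$. By the definition of $S$, each $\alpha\in V$ satisfies
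$$|\alpha\cdot w|\lesssim e^{-\delta'H}|\alpha|\,\big(|w|+e^{\delta H}|Tw|/\Gamma\big)\qquad(w\in\C^J).$$
By duality there is $c$, depending linearly on $\alpha$, with $|\alpha-cT|\lesssim e^{-\delta'H}|\alpha|$ and
$\Gamma|c|\lesssim e^{(\delta-\delta')H}|\alpha|$. So $V$ lifts linearly to $W_2$, and the lift \eqref{elim} of $\alpha$ has norm
$\lesssim|\alpha|$.

Fix $t>0$, and let $S_0$ be the set of $j\in S$ for which the form $a_j'$ has norm at most $e^{-tH}$ on $W_2'$. A
vector $\alpha\in V\cap\C^{S_0}$ whose lift lies in $W_2'$ satisfies $|\alpha|\lesssim e^{-tH}|\alpha|$, so it is zero. Hence
$$|S_0|\le\codim W_1'+\codim W_2',$$
and the right side has mean at most $20\theta|J'|$. By \eqref{S} and \eqref{gauss}, $|a_j'(z)|\gtrsim\gamma'(z)$ with
probability at least $1-\eta-C\theta$.
\end{proof}

\smallskip\noindent{\it Proof of Theorem \ref{main}:\/}
If $d\ge m^2$, both theorems follow from \cite{SZ}. So assume $d<m^2$. We show that for almost every $h$ the
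variety $Y_h$ contains no nonconstant entire curve.

Suppose the contrary, so that the lemmas apply. Let $C_2$ bound the absolute constants in Lemmas \ref{first}
and \ref{shorten}. Choose integers $K\ge1/\varepsilon$ and $\theta^{-1}\ge10C_2(K+1)$, and put
$$n_1=n+\log d,\qquad\rho=\lceil(n_1/\theta)^{1/K}\rceil.$$
Then $\rho^K\le2^Kn_1/\theta$. So \eqref{num} holds as soon as
$$d\ge C'n_1,\qquad m\ge C'n_1^{1+1/K},\qquad m\ge C'n_1\log d,$$
where $C'$ depends only on $\varepsilon$. Since $\log d\le2\log m$, these inequalities follow from the hypotheses
when $C_\varepsilon$ is large enough.

Lemma \ref{first} and $K$ applications of Lemma \ref{shorten} give a relation on the one-element set
$J_K=\{j\}$. That is, for a fixed $\delta>0$,
$$|a_jg_j^k|\lesssim\gamma\,e^{k\phi-\delta H},$$
while $|a_j(z)|\gtrsim\gamma(z)$ with probability at least $1-C_2(K+1)\theta\ge\frac9{10}$. But $j$ is uniform in
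$\{1,\dots,m\}$, so $|g_j(z)|\approx e^{\phi(z)}$ with probability at least $1-n/m\ge\frac9{10}$. This is a contradiction.

Thus the set of $h$ for which $Y_h$ contains a nonconstant entire curve has measure zero, and we have seen that
it is closed. For all other $h$, the subvariety $X_h=Y_h\cap\{x_*=0\}$ is hyperbolic by Brody's theorem
\cite{Br}.\qed

\bigskip\noindent{\it Proof of Theorem \ref{complement}:\/}
Again assume $d<m^2$, and let $h$ be such that $Y_h$ contains no nonconstant entire curve. The projection
$Y_h\sm X_h\to\PP^n\sm X_h$ is an unramified covering, so entire curves lift along it. Hence neither $X_h$ nor
its complement contains a nonconstant entire curve. By Green's theorem \cite{Gr}, these two properties imply
that the complement is complete hyperbolic and hyperbolically embedded in $\PP^n$.\qed

\begin{rem}
Lines show that neither $d$ nor $m$ can be $o(n)$. Every hypersurface of degree $d\le2n-3$ in $\PP^n$ contains a
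line. If $m\le2n-2$, split the indices into two sets $I_1,I_2$ of size at most $n-1$. The forms indexed by $I_2$
vanish on a projective line, and on this line $\sum_{j\in I_1}h_j^d$ has a zero $x_1$. Define $x_2$ symmetrically. If
$x_1\ne x_2$, the line joining them lies in $X_h$. If $x_1=x_2$, then $X_h$ is a cone.

The best statement one could hope for in large dimensions is therefore that $X_h$ is hyperbolic for Zariski
generic $h$ whenever $m\ge2n-1$ and $d\ge2n-2$. We have not proved this. Theorem \ref{main} gives it for
almost all $h$, up to a constant factor in $d$ and a factor $O(n^\varepsilon)$ in $m$.
\end{rem}

\end{document}
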